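\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title[Point vortices with randomly forced circulations]{Point vortices with randomly forced circulations: the stochastic Navier--Stokes and Euler equations and the stationary statistics of planar flows}
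\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-dimensional Navier--Stokes equation with additive noise is the standard model of forced planar turbulence. We derive this equation, and its invariant measure, from point vortices that interact through the exact Biot--Savart kernel. Following an idea of Angeli, Crisan, Kolodziejczyk and Ottobre, we let the noise act on the weights of the particles, which here are the circulations. We prove three results. At positive viscosity the empirical vorticity converges at the almost optimal rate $N^{-1/2+\kappa}$. With more widely spread circulations it converges at an algebraic rate which is uniform in the viscosity, and this includes the stochastic Euler equation. With a weak thermostat on the circulations, its law converges at an algebraic rate uniformly in time, for each positive viscosity and even if only four modes are forced. The main tool is a hypercontractive estimate which compares the forced vortices, at all times, with independent ones.

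\smallskip
{\bf Keywords.} Point vortices, weighted particle systems, stochastic Navier--Stokes and Euler equations, invariant measures, hypercontractivity.

\smallskip
{\bf AMS Subject Classification.} 60H15, 60K35, 35Q30, 35Q31, 76M23.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the derivation of randomly forced planar flows from systems of point vortices. On the torus $\T=\R^2/2\pi\Z^2$ we consider the vorticity equation
\begin{equation}\label{SNS}
d\om+u\cdot\nabla\om\,dt=\nu\Delta\om\,dt+dW,\qquad u=K*\om,\qquad W_t(x)=\sum_l\sigma_l(x)w^l_t .
\end{equation}
Here $K$ is the Biot--Savart kernel and the $w^l$ are independent Brownian motions. For $\nu>0$ this is the stochastic Navier--Stokes equation, whose invariant measure is the basic object in the mathematical theory of two-dimensional turbulence \cite{HM06,KS}. For $\nu=0$ it is the stochastic Euler equation. We ask whether the solutions of \eqref{SNS}, and this invariant measure, are limits of point vortex systems.

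When $W=0$ the particle limit is well understood. For $\nu=0$ we refer to \cite{GHL,Sch,Ser}. For $\nu>0$ it was obtained with a cut-off kernel in \cite{MP}, with the exact kernel in \cite{Osa,FHM}, and with a rate in \cite{JW}; rates for circulations of both signs are in \cite{Wyn,FW}. The estimate of \cite{GLM} is uniform in time, in a setting where the limit relaxes to a constant. If the vortices are also moved by a common random velocity field, the limit is an equation with \emph{transport} noise \cite{SZ,GC,dS}. In these models each vortex keeps its circulation.

An additive force creates vorticity, and much less is known. Deterministic sources have been treated by giving birth to new vortices, with a regularised kernel and on bounded time intervals \cite{FM,GLMa}. Grotto \cite{Gro}, building on \cite{Fla}, used the creation of vortices to construct stationary solutions, with white noise marginals, of a damped Euler equation driven by space-time white noise. That construction relies on an explicit stationary law, which \eqref{SNS} does not have. Singular mean field limits with time-dependent weights and deterministic limit equations are studied in \cite{BCJ,BCH}. To our knowledge, neither the solutions of \eqref{SNS} nor its invariant measure have been derived from point vortices before.

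Our starting point is the work of Angeli, Crisan, Kolodziejczyk and Ottobre \cite{ACKO}, itself inspired by \cite{KX,CJK}. They obtain a McKean--Vlasov equation with additive noise from particles $X^i$ carrying weights $A^i$. The weights are driven by the common noise \emph{divided by the density of the particles}:
\begin{equation}\label{ACKO}
dA^i_t=\frac{\sum_l\sigma_l(X^i_t)\,dw^l_t}{(\Phi_\ep*\zeta^N_t)(X^i_t)},\qquad \zeta^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},
\end{equation}
with $\Phi_\ep$ a mollifier. In the weighted empirical measure the density cancels and the noise becomes additive. Their theorem concerns smooth interactions on the circle and bounded time intervals, and is stated as an iterated limit. We apply the same mechanism to the circulations of point vortices.

\subsection{Informal statement of main result}
In \cite{ACKO} the limit of the denominator in \eqref{ACKO} solves a linear transport-diffusion equation. Our velocity is divergence free, so this solution is identically $1$ if the vortices start from the uniform distribution. We therefore put the value $1$ in the denominator from the outset, and study
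\begin{equation}\label{PV}
\begin{cases}
\displaystyle dX^i_t=\frac1N\sum_{j\ne i}A^j_tK(X^i_t-X^j_t)\,dt+\sqrt{2\nu}\,d\beta^i_t,\\[3mm]
\displaystyle dA^i_t=\sum_l\sigma_l(X^i_t)\,dw^l_t-\alpha A^i_t\,dt+\sqrt{2\alpha\Theta}\,d\tilde\beta^i_t ,
\end{cases}
\qquad \om^N_t=\frac1N\sum_{i=1}^NA^i_t\delta_{X^i_t}.
\end{equation}
All the Brownian motions are independent. The parameter $\Theta$ is the variance of the initial weights around the initial vorticity. The terms with $\alpha$ form a thermostat, and we take $\alpha=0$ on bounded time intervals. No mollifier or cut-off appears in \eqref{PV}.

\begin{thm}[Informal statement]
For suitable $\Theta$ and $\alpha$, the measure $\om^N$ converges to the solution of \eqref{SNS} at an algebraic rate, for every $\nu\in[0,1]$. If $\nu>0$ and \eqref{SNS} is exponentially mixing, the convergence in law is uniform in time.
\end{thm}

\subsection{Heuristics}
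By It\^o's formula the common noise enters the equation for $\om^N$ as $\zeta^N dW$. So we need $\zeta^N\approx1$, and we need close encounters of vortices to be negligible. Neither is automatic, since the circulations have both signs and depend on the past positions.

Let $m$ be the law under which all positions and weights are independent, the positions uniform and the weights centred Gaussian with variance $\Theta$. It is invariant for \eqref{PV} when $W=0$. Shifting each weight $a_i$ by $\om(x_i)$ produces the mean vorticity $\om$, at a cost in relative entropy of
\[
\tfrac n2\|\om\|_{L^2}^2,\qquad n:=N/\Theta .
\]
Thus entropy plays the role of enstrophy. The noise injects enstrophy at a bounded rate, so the system should not see events whose $m$-probability is much smaller than $e^{-n}$. If $1\ll\Theta\ll N$, this rules out both a non-uniform density and significant clustering, while it leaves room for any vorticity of order one.

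\begin{note}
The Lipschitz couplings of \cite{ACKO} are not available for the kernel $K$, and our proofs draw on other sources. The use of a small entropy relative to a product measure as the a priori bound of a fluid equation goes back to Quastel and Yau \cite{QY}, for lattice gases. We make it effective by Gross's method \cite{Gross}. Control of close pairs through the dissipation is the idea of \cite{FHM}, and the symmetrised nonlinearity is used as in \cite{Sch}. Passing from finite to infinite times by mixing is a classical scheme, see \cite{SS}.
\end{note}

\section{Main results and strategy of proof}
We give $\T$ its normalised Lebesgue measure. We write $\|f\|_s^2=\sum_k(1+|k|^2)^s|\hat f(k)|^2$ for the $H^s$ norm, and $|f|_s^2=\sum_{k\neq0}|k|^{2s}|\hat f(k)|^2$. The latter ignores the mean of $f$, which has no effect on the velocity $K*f$.

\begin{assumption}[Standing assumption]\label{standing}
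The function $\om_0$ and the finitely or countably many functions $\sigma_l$ are smooth with mean zero, and $\sum_l\|\sigma_l\|_s^2<\infty$ for all $s$. We have $\nu,\alpha\in[0,1]$ and $1\le\Theta\le N$. The $X^i_0$ are uniform and $A^i_0=\om_0(X^i_0)+\sqrt\Theta\,g^i$ with $g^i$ standard Gaussian. The $X^i_0$, the $g^i$ and the Brownian motions are independent.
\end{assumption}

We set $B=1+\sum_l\|\sigma_l\|_{L^\infty}^2$ and $Z_t=(X^i_t,A^i_t)_{i\le N}$. System \eqref{PV} has a unique global strong solution, and no collisions occur (Lemma \ref{wp}). By $\om$ we denote the solution of \eqref{SNS} with datum $\om_0$, driven by the same $w^l$.

\begin{thm}\label{T1}
Let $\nu>0$, $\Theta=1$ and $\alpha=0$. For all $T,\kappa>0$ and $s>1$,
\[
\lim_{N\to\infty}\mP\Big(\sup_{t\le T}\|\om^N_t-\om_t\|_{-s}>N^{-1/2+\kappa}\Big)=0 .
\]
\end{thm}

The exponent $1/2$ cannot be increased, by the central limit theorem at $t=0$. The next result includes the Euler equation.

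\begin{thm}\label{T2}
Let $\Theta=\sqrt N$ and $\alpha=0$. For all $T>0$,
\[
\lim_{N\to\infty}\ \sup_{\nu\in[0,1]}\mP\Big(\sup_{t\le T}|\om^N_t-\om_t|_{-3}>N^{-1/8}(\log N)^5\Big)=0 .
\]
\end{thm}

For long times we need the limit equation to mix. Let $L^2_0$ be the space of mean zero functions in $L^2(\T)$, and let $\om^f$ be the solution of \eqref{SNS} with datum $f$.

\begin{assumption}\label{mix}
We have $\nu>0$, and there are a probability measure $\mu_*$ on $L^2_0$ and constants $C,c_0,\gamma_0>0$ such that
\[
|\E F(\om^f_t)-\mu_*(F)|\le C\exp(c_0|f|_0^2-\gamma_0t)
\]
for all $f\in L_0^2$, all $t\ge0$ and all $1$-Lipschitz $F:L^2_0\to[-1,1]$.
\end{assumption}

Hairer and Mattingly \cite{HM08} proved that this holds \emph{for every} $\nu>0$ when the $\sigma_l$ are the functions $c_k\cos(k\cdot x)$ and $c_k\sin(k\cdot x)$, with $c_k\ne0$ and $k$ ranging over a finite subset of $\Z^2\setminus\{0\}$ which generates $\Z^2$ and contains two vectors of different lengths. (They use $C^1$ observables; Lipschitz ones follow by approximation.) An example is $k\in\{(1,0),(1,1)\}$.

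For two laws on $H^{-3}$ let $\mathsf d(\mu,\mu')=\sup|\mu(F)-\mu'(F)|$, the supremum being over $F$ with $|F|\le1$ and $|F(f)-F(f')|\le|f-f'|_{-3}$. We write $\cL$ for the law of a random variable.

\begin{thm}\label{T3}
Let Assumption \ref{mix} hold, and let $\Theta=\sqrt N$ and $\alpha=N^{-1/16}$. There are $C,\gamma>0$, independent of $N$, such that
\begin{equation}\label{unif}
\sup_{t\ge0}\mathsf d\big(\cL(\om^N_t),\cL(\om_t)\big)\le CN^{-\gamma}.
\end{equation}
Moreover, if the law of $Z_0$ is replaced by any absolutely continuous law on $(\T\times\R)^N$, then
\begin{equation}\label{stat}
\limsup_{t\to\infty}\mathsf d\big(\cL(\om^N_t),\mu_*\big)\le CN^{-\gamma}.
\end{equation}
\end{thm}

\begin{note} We comment on the scope of these statements.

\noindent$\bullet$ In Theorem \ref{T1} the circulations $A^i/N$ have the usual mean field size $N^{-1}$. In Theorems \ref{T2} and \ref{T3} they have size $N^{-3/4}$, between the mean field size and the size $N^{-1/2}$ of \cite{Fla}. We do not prove these two theorems for bounded $\Theta$, and we do not claim that the exponents $1/8$ and $\gamma$ are optimal.

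\noindent$\bullet$ The Brownian motion of the vortices does not dissipate their weights. Without a thermostat, $\E|A^i_t|^2$ grows linearly in $t$ for the forces of \cite{HM08}. The thermostat disappears as $N\to\infty$, and $\mu_*$ is the invariant measure of the undamped equation.
\end{note}

\subsection{Strategy of proof}\

\noindent$\bullet$ {\bf Comparison with equilibrium.} Recall the measure $m$ and the number $n=N/\Theta$. The following two estimates are proved in Section \ref{sec:comp}.

\begin{prop}\label{comp}
For every Borel set $E\subset(\T\times\R)^N$ we have $\mP(Z_t\in E)\le C\,m(E)^{1/q}$ in each of the following cases:
\begin{itemize}
\item[(i)] $\alpha=0$, $t\le T$ and $q=2n(1+BT)$;
\item[(ii)] $0<\alpha\le\nu$, $t\ge0$ and $q=4Bn/\alpha$.
\end{itemize}
The constant $C$ depends only on $\|\om_0\|_{L^\infty}$ and, in case (i), on $BT$.
\end{prop}

\begin{prop}\label{pairs}
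In the setting of Theorem \ref{T1}, $\sup_{N\ge2}\E\int_0^T|X^1_t-X^2_t|^{-b}\,dt<\infty$ for every $b\in(0,2)$.
\end{prop}

\noindent$\bullet$ {\bf The limit $N\to\infty$ at fixed viscosity.} In Section \ref{sec:T1} we linearise the equations for $(\om^N,\zeta^N)$ around $(\om,1)$ and control the remainders by Proposition \ref{pairs}. This gives Theorem \ref{T1}.

\noindent$\bullet$ {\bf The limit $N\to\infty$, uniformly in the viscosity.} When $\Theta=\sqrt N$, Proposition \ref{comp} shows that the low modes of $\om^N$ almost solve \eqref{SNS}, with no reference to a particular solution. Let $R$ be the power of $2$ in $[N^{1/4},2N^{1/4})$. Put $\Lambda=(\log N)^2$ in the setting of Theorem \ref{T2}, and $\Lambda=\alpha^{-1}(\log N)^2$ in that of Theorem \ref{T3}.

\begin{prop}\label{approx}
In both settings there is an adapted process $\theta$, with values in the mean zero trigonometric polynomials of degree at most $R$, such that
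\begin{equation}\label{theta}
d\theta+(K*\theta)\cdot\nabla\theta\,dt=(\nu\Delta\theta-\alpha\theta+\rho)\,dt+\sum_l(\sigma_l+\tilde\sigma_l)\,dw^l ,
\end{equation}
with $\rho$ and $\tilde\sigma_l$ adapted and of mean zero, and with the following property. Put $\varsigma^2=\sum_l|\tilde\sigma_l|_{-1}^2$. For every $p<\infty$ the random variables
\begin{equation}\label{bounds}
\frac{|\theta_t|_0}{\Lambda},\qquad \frac{R|\rho_t|_{-2}}{\Lambda^3},\qquad \frac{R\varsigma_t}{\Lambda},\qquad \frac{R|\theta_0-\om_0|_{-1}}{\Lambda},\qquad R|\om^N_t-\theta_t|_{-3}
\end{equation}
are bounded in $L^p(\mP)$ for large $N$. For Theorem \ref{T2} the bounds are uniform in $\nu$ and $t\le T$, and the last one also holds for the supremum over $t\le T$. For Theorem \ref{T3} they are uniform in $t\geq0$.
\end{prop}

We prove this in Section \ref{sec:T2}, where Theorem \ref{T2} follows by an energy estimate.

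\noindent$\bullet$ {\bf The limit $t\to\infty$.} Since \eqref{bounds} holds at all times, we can restart \eqref{SNS} from $\theta_s$ at any time $s$. The two processes stay close for a time of order $\log N$, which is long enough for mixing. This is done in Section \ref{sec:T3}.

\section{Notation and Preliminaries}
We write $\lesssim$ for inequalities up to a constant independent of $N$, and $|x|$ for the distance from $x\in\T$ to the origin. The projection on the modes $0<|k|\le J$ is $\Pi_J$. For $\delta>0$, finite measures embed in $H^{-1-\delta}$ and $H^{1+\delta}$ embeds in $L^\infty$.

Let $G=\sum_{k\ne0}|k|^{-2}e^{ik\cdot x}$ and $K=\nabla^\perp G$, with $\nabla^\perp=(\partial_2,-\partial_1)$. The function $G+2\pi\log|x|$ is smooth near $0$. The kernel $K$ is odd and harmonic away from $0$, and
\[
|K(x)|\lesssim|x|^{-1},\qquad|\nabla K(x)|\lesssim|x|^{-2},\qquad \|K*f\|_0=|f|_{-1}.
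\]
Let $\Phi_\ep$ be a standard radial mollifier, positive exactly on $\{|x|<\ep\}$. Then $\Phi_\ep*K$ is odd, is $O(|x|^{-1})$ uniformly in $\ep$, and equals $K$ on $\{|x|\ge\ep\}$.

For a finite signed measure $\mu$ and smooth $\varphi$, set
\[
\cN(\mu,\varphi)=\iint H_\varphi\,d\mu\,d\mu,\qquad H_\varphi(x,y)=\tfrac12K(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y)),\quad H_\varphi(x,x)=0 .
\]
If $f$ is smooth and $U=K*f$, then
\begin{equation}\label{stress}
\cN(f,\varphi)=\int f\,U\cdot\nabla\varphi=\int U\otimes U:\nabla\nabla^\perp\varphi .
\end{equation}
We have $|H_\varphi|+|x-y||\nabla H_\varphi|\lesssim\|\nabla^2\varphi\|_{L^\infty}$ off the diagonal. Mollifying $H_\varphi$ in both variables therefore gives
\begin{equation}\label{moll}
|\cN(\mu,\varphi)-\cN(\Phi_\ep*\mu,\varphi)|\lesssim\|\nabla^2\varphi\|_{L^\infty}\,\cC_\ep(\mu),\qquad \cC_\ep(\mu):=\iint\Big(1\wedge\frac{\ep}{|x-y|}\Big)d|\mu|\,d|\mu| .
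\end{equation}
By It\^o's formula,
\begin{align}
d\langle\om^N,\varphi\rangle&=\big[\cN(\om^N,\varphi)+\langle\om^N,\nu\Delta\varphi-\alpha\varphi\rangle\big]dt+\sum_l\langle\sigma_l\zeta^N,\varphi\rangle\,dw^l+d\langle M,\varphi\rangle,\label{ito}\\
d\langle M,\varphi\rangle&=\frac1N\sum_i\Big(\sqrt{2\nu}\,A^i\nabla\varphi(X^i)\cdot d\beta^i+\sqrt{2\alpha\Theta}\,\varphi(X^i)\,d\tilde\beta^i\Big).\notag
\end{align}
Since $\sum_l\sigma_l^2\le B$, the Burkholder--Davis--Gundy (BDG) inequality gives, whatever the positions do and for all $p<\infty$,
\begin{equation}\label{weights}
\E\sup_{t\le T}|A^i_t|^p\lesssim\Theta^{p/2}\quad\text{if }\alpha=0,\qquad\qquad \sup_{t\ge0}\E|A^i_t|^p\lesssim\Theta^{p/2}\quad\text{if }\alpha\ge1/\Theta .
\end{equation}

Next we recall some standard facts. Equation \eqref{SNS} is solved pathwise through $\om-W$, which obeys a transport-diffusion equation with source $\nu\Delta W-u\cdot\nabla W$. The maximum principle and $\|u\|_{L^\infty}\lesssim\|\om\|_{L^\infty}$ bound $\om$, and the Beale--Kato--Majda estimates \cite[Chapter 3]{MB} then bound its derivatives. Hence
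\begin{equation}\label{reg}
\lim_{L\to\infty}\ \sup_{\nu\in[0,1]}\mP(\tau_L\le T)=0,\qquad \tau_L:=\inf\{t:\|\om_t\|_5\ge L\}.
\end{equation}
For $\nu>0$ the equation defines a continuous strong Markov process in $L^2_0$, see \cite{KS}.

Finally, let $\mathcal M$ be a continuous $H^r$-valued martingale with scalar quadratic variation $\int\varrho\,dt$, and let $\Xi_t=\int_0^te^{\nu(t-s)\Delta}d\mathcal M_s$. For $p\ge1$ and $0\le b<1$,
\begin{align}
\E\sup_{t\le T}\|\Xi_t\|_r^p&\lesssim\E\Big(\int_0^T\varrho_s\,ds\Big)^{p/2},\label{sc1}\\
\E\|\Xi_t\|_{r+b}^p&\lesssim\E\Big(\int_0^t(t-s)^{-b}\varrho_s\,ds\Big)^{p/2},\qquad t\le T,\label{sc2}\\
\E\sup_{t\le T}\|\Xi_t\|_{r+b}^p&\lesssim\E\int_0^T\varrho_s^{p/2}ds\qquad\text{if }p>2/(1-b).\label{sc3}
\end{align}
The first is the maximal inequality for contraction semigroups \cite{HS}, and is uniform in $\nu$. The other two need $\nu>0$. They follow from the BDG inequality and from the factorisation method \cite{DZ} respectively, because $\|e^{\nu t\Delta}f\|_{r+b}\lesssim t^{-b/2}\|f\|_r$ for all $b\geq0$ and $t\le T$.

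\section{Comparison with equilibrium}\label{sec:comp}
By Lemma \ref{wp} it is enough to prove Propositions \ref{comp} and \ref{pairs} for the regularised system of the Appendix, with constants independent of the regularisation. Its generator is
\[
\mathsf L=\mathsf b\cdot\nabla_x+\nu\Delta_x+\alpha(\Theta\Delta_a-a\cdot\nabla_a)+\frac12\sum_lD_l^2,\qquad D_l=\sum_i\sigma_l(x_i)\partial_{a_i},
\]
where $\mathsf b\in C_b^\infty$ and $\dv_x\mathsf b=0$. Let $g,V\in C^\infty_b$ with $\inf g>0$, and put
\[
h_t(z)=\E_z\Big[g(Z_t)\exp\int_0^tV(Z_s)\,ds\Big].
\]
Then $\partial_th=\mathsf Lh+Vh$. Locally uniformly in time, $h$ is bounded away from zero and has bounded space derivatives \cite{Kun}, which justifies the integrations by parts below. We write $[\,\cdot\,]_q$ for the $L^q(m)$ norm. Both propositions rest on the next lemma, which we prove last.

\begin{lemma}\label{gross}
Let $q=q(t)\ge2$ be $C^1$. Put $\psi=(h_t/[h_t]_q)^{q/2}$ and
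\[
\Ent=\int\psi^2\log\psi^2\,dm\ \ge 0,\qquad \mathcal E=\int\big(\nu|\nabla_x\psi|^2+\alpha\Theta|\nabla_a\psi|^2\big)dm .
\]
Then
\[
\frac d{dt}\log[h_t]_q\le\frac{\dot q+2Bn}{q^2}\Ent-\frac2q\,\mathcal E+\frac{Bn}q+\int V\psi^2\,dm .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{comp}]
The density of $Z_0$ with respect to $m$ is
\[
f_0=\prod_i\exp\Big(\frac{a_i\om_0(x_i)}\Theta-\frac{\om_0(x_i)^2}{2\Theta}\Big).
\]
For $q\ge2n$, with conjugate exponent $q'$, a Gaussian integration gives
\begin{equation}\label{f0}
[f_0]_{q'}\le\exp\Big(\frac{n\|\om_0\|_{L^\infty}^2}{2(q-1)}\Big)\le\exp\big(\tfrac12\|\om_0\|^2_{L^\infty}\big).
\end{equation}
Take $V=0$, so that $\E g(Z_t)=\int f_0h_t\,dm$.

In case (i) choose $q(s)=2n(1+B(T-s))$. The entropy term vanishes and $Bn/q\le B/2$. Hence $[h_t]_{q(t)}\le e^{BT/2}[g]_{q(0)}$, and \eqref{f0} gives $\E g(Z_t)\le C[g]_{q(0)}$.

In case (ii) we use the logarithmic Sobolev inequalities of the circle and of the Gaussian law, which tensorise \cite[Chapter 5]{BGL} to
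\[
\Ent\le2\int\big(|\nabla_x\psi|^2+\Theta|\nabla_a\psi|^2\big)dm\le\frac2\alpha\,\mathcal E .
\]
Choose $q(s)=4Bn\alpha^{-1}e^{\alpha s/2}$. Then $\dot q+2Bn-\alpha q\le0$ and $\int_0^\infty Bn/q\,ds=1/2$. Thus, for all $t\ge0$,
\begin{equation}\label{hyper}
\E g(Z_t)\le e^{1/2}\,[f_0]_{q(t)'}\,[g]_{q(0)},
\end{equation}
and \eqref{f0} applies again.

Given a compact set $F\subset E$, an open set $O\supset E$ and $\epsilon>0$, take $g$ with $1_F\le g\le1_O+\epsilon$. The claim follows from the regularity of the two measures.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pairs}]
Here $n=N$. Take $g=1$, $q$ as in case (i), and $V=N^{-2}\sum_{i\ne j}v(x_i-x_j)$, with $v$ smooth and $0\le v\le|x|^{-b}$. The function $|x|^{-b}$ lies in $L^r(\T)$ for some $r>1$, and $H^1$ embeds compactly in $L^{2r'}$. So for each $\epsilon>0$,
\[
\int v(x_i-x_j)\psi^2\,dm\le\epsilon\int|\nabla_{x_i}\psi|^2dm+C_\epsilon .
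\]
With $\epsilon=\nu/(1+BT)$ this gives $\int V\psi^2dm\le2\mathcal E/q+C_\epsilon$. Lemma \ref{gross} and \eqref{f0} yield $\E\exp\int_0^TV(Z_t)dt\le C$. We conclude by Jensen's inequality, exchangeability and monotone convergence in $v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gross}]
Differentiation gives
\[
\frac d{dt}\log[h]_q=\frac{\dot q}{q^2}\Ent+\int V\psi^2dm+\frac1q\,I,\qquad I:=q\,[h]_q^{-q}\int h^{q-1}\mathsf Lh\,dm .
\]
The term $\mathsf b\cdot\nabla_x$ contributes $0$ to $I$. The terms with $\nu$ and $\alpha$ contribute $-4(1-1/q)\mathcal E\le-2\mathcal E$.

Fix $l$, and write $D=D_l$ and $S=\Theta^{-1}\sum_ia_i\sigma_l(x_i)$. Then $\int D\phi\,dm=\int S\phi\,dm$, and $0\le DS\le n\|\sigma_l\|^2_{L^\infty}$. The contribution of $\frac12D^2$ to $I$ is
\[
I_l=\int S\psi D\psi\,dm-2\Big(1-\frac1q\Big)\int|D\psi|^2dm .
\]
We insert $|D\psi|^2\ge S\psi D\psi-\frac14S^2\psi^2$, and then $\int S\psi D\psi\,dm=\frac12\int(S^2-DS)\psi^2dm$. The terms in $S^2$ cancel to leading order, and we obtain
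\[
I_l\le\int\Big(\frac{S^2}{2q}+\Big(\frac12-\frac1q\Big)DS\Big)\psi^2dm .
\]
Under $m$ and given $x$, the variable $S$ is centred Gaussian with variance $DS$. Hence $\exp(S^2/(4n\|\sigma_l\|_{L^\infty}^2))$ has mean at most $\sqrt2$. The entropy inequality $\int\phi\psi^2dm\le\Ent+\log\int e^\phi dm$ now gives
\[
\int S^2\psi^2dm\le4n\|\sigma_l\|_{L^\infty}^2\big(\Ent+\tfrac12\big).
\]
Since $q\ge2$, we find $\sum_lI_l\le2Bnq^{-1}\Ent+Bn$.
\end{proof}

\section{The limit $N\to\infty$ at fixed viscosity}\label{sec:T1}
In this section we prove Theorem \ref{T1}. We may assume $\kappa\le\min(10^{-3},s-1)$, and we set $\delta=\kappa/5$. Let $e=\om^N-\om$ and $\eta=\zeta^N-1$. By \eqref{ito} and It\^o's formula for $\zeta^N$,
\begin{align*}
de&=\big[\nu\Delta e-\dv(ue+\om K*e)+Q\big]dt+\sum_l\sigma_l\eta\,dw^l+dM,\\
d\eta&=\big[\nu\Delta\eta-\dv(u\eta)-\dv\mathsf J\big]dt+dM'.
\end{align*}
Here $Q=\cN(e,\cdot)$, the martingale $M'$ is $M$ with all weights equal to $1$, and
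\[
\mathsf J=\frac1N\sum_i\big(u^i-u(X^i)\big)\delta_{X^i},\qquad u^i=\frac1N\sum_{j\ne i}A^jK(X^i-X^j).
\]
Fix $L$, on which the constants may now depend. Let $\tau$ be the minimum of $T$, of $\tau_L$, of the first time when $\max_i|A^i|\ge\log N$, and of the first time when the continuous process
\[
\mathcal Y_t:=\|e_t\|_{-1-2\delta}+\|\eta_t\|_{-2-\delta}
\]
is at least $N^{-1/2+\kappa}$.

We regard the two equations as linear, with $Q,\mathsf J,M,M'$ as given sources, and we switch off $u,\om,Q,\mathsf J$ after $\tau$. On $[0,\tau]$ we can then write $\eta=\eta^0+\eta^1$ and $e=e^0+e^1$, with the pieces defined as mild solutions on $[0,T]$ as follows.
\begin{itemize}
\item $\eta^1$ starts from $0$ and has source $-\dv\mathsf J\,dt$, while $\eta^0$ starts from $\eta_0$ and has source $dM'$.
\item $e^1$ starts from $0$ and has source $\sum_l\sigma_l\eta^1dw^l$, while $e^0$ starts from $e_0$ and has source $Q\,dt+\sum_l\sigma_l\eta^0dw^l+dM$.
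\end{itemize}
The first order terms in both equations map $H^r$ to $H^{r-1}$ for $|r|\le3$, with a deterministic bound. In Duhamel's formula they thus appear with the kernel $C(t-s)^{-1/2}$, and they can be removed from estimates of suprema by the singular Gronwall lemma. The purpose of the splitting is that $e^1$ is a function, so that its velocity is bounded.

\begin{lemma}\label{rough}
With $p=4/\delta$ we have $\E\sup_{t\le T}\big(\|e^0_t\|_{-1-2\delta}+\|\eta^0_t\|_{-1-2\delta}\big)^p\lesssim N^{-p/2}$.
\end{lemma}

\begin{lemma}\label{smooth}
We have $\E\sup_{t\le T}\big(\|e^1_t\|_{-1}+\|\eta^1_t\|_{-2-\delta}\big)\lesssim N^{-1/2+4\delta}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
By the two lemmas, $\mP(\mathcal Y_\tau\ge N^{-1/2+\kappa})\lesssim N^{-\delta}$. Each $A^i-A^i_0$ is a martingale with quadratic variation at most $BT$, so the probability that some $|A^i|$ reaches $\log N$ before $T$ is $O(Ne^{-c\log^2N})$. Outside these two events and $\{\tau_L\le T\}$ we have $\tau=T$. Let $N\to\infty$ and then $L\to\infty$, using \eqref{reg}.
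\end{proof}

\begin{proof}[Proof of Lemma \ref{rough}]
We first show that
\begin{equation}\label{Q}
\E\int_0^\tau\|Q_t\|_{-3-\delta}^p\,dt\lesssim N^{-p/2}.
\end{equation}
Let $\ep=N^{-1/(10\delta)}$ and $t<\tau$. By \eqref{stress} and \eqref{moll},
\[
\|Q\|_{-3-\delta}\lesssim|\Phi_\ep*e|_{-1}^2+\cC_\ep(e)\lesssim\ep^{-4\delta}N^{-1+2\kappa}+(\log N)^2\big(\ep+N^{-1}+\mathcal Z\big),
\]
where $\mathcal Z=N^{-2}\sum_{i\ne j}(1\wedge\ep|X^i-X^j|^{-1})$. As $\ep^{-4\delta}=N^{2/5}$, only the term with $\mathcal Z$ needs attention.

Let $r=N^{-1/4}$. We have $\Phi_r*\Phi_r\gtrsim r^{-2}$ on $\{|x|\le r\}$. So, before $\tau$,
\[
\mathcal Z\lesssim\frac\ep r+r^2\|\Phi_r*\zeta^N\|_0^2\lesssim\frac\ep r+r^2+r^{-2-2\delta}\|\eta\|_{-2-\delta}^2\lesssim N^{-0.49}.
\]
Also $\E\int_0^T\mathcal Z\,dt\lesssim\ep$, by Proposition \ref{pairs} with $b=1$. Since $\ep^{1/p}=N^{-1/40}$,
\[
\Big(\E\int_0^\tau\mathcal Z^pdt\Big)^{1/p}\lesssim N^{-0.49(1-1/p)}N^{-1/40}\le N^{-0.51}.
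\]
This proves \eqref{Q}.

The heat semigroup maps $H^{-3-\delta}$ to $H^{-1-2\delta}$ with norm $O(t^{-1+\delta/2})$, and this kernel lies in $L^{p'}(0,T)$. So the contribution of $Q$ has the required size. The quadratic variations of $M$ and $M'$ in $H^{-2-\delta}$ have rate $O(N^{-2}\sum_i(1+|A^i|^2))$, and we apply \eqref{sc3} with $b=1-\delta$, together with \eqref{weights}. The data $e_0$ and $\eta_0$ are averages of $N$ independent centred elements of $H^{-1-2\delta}$ with bounded moments, so their $L^p(\mP)$ norms are $O(N^{-1/2})$. This gives the bound on $\eta^0$. The remaining source $\sum_l\sigma_l\eta^0dw^l$ of $e^0$ is then handled by \eqref{sc1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
Let $j_t$ be the total variation of $\mathsf J_t$ for $t<\tau$, and $j_t=0$ afterwards. Put $h=N^{-1/2}$ and $K_h=\Phi_h*\Phi_h*K$. Since $K_h(0)=0$,
\[
u^i-u(X^i)=K_h*(e^0+e^1)(X^i)+(K_h*\om-u)(X^i)+\frac1N\sum_{i'\ne i}A^{i'}(K-K_h)(X^i-X^{i'}).
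\]
We have $\|K_h*e^1\|_{L^\infty}\lesssim\|e^1\|_\delta$ and $\langle\zeta^N,|K_h*e^0|\rangle\le|\Phi_h*e^0|_{-1}\|\Phi_h*\zeta^N\|_0$. Therefore $j\lesssim\|e^1\|_\delta+y$, where
\[
y=h^{-2\delta}\|e^0\|_{-1-2\delta}\|\Phi_h*\zeta^N\|_0+h+\frac{\log N}{N^2}\sum_{i\ne i'}\frac{1_{\{|X^i-X^{i'}|\le2h\}}}{|X^i-X^{i'}|}.
\]
Define $p_1\in(1,2)$ by $1/p_1=1-2\delta$. Proposition \ref{pairs} with $b=2-2\delta$ gives
\[
\E\int_0^T\|\Phi_h*\zeta^N\|_0^2\,dt\lesssim h^{-2\delta},\qquad \E\int_0^T\frac{1_{\{|X^1-X^2|\le2h\}}}{|X^1-X^2|^{p_1}}\,dt\lesssim h^{2-2\delta-p_1}.
\]
By Lemma \ref{rough} and the inequalities of H\"older and Minkowski,
\begin{equation}\label{y}
\|y\|_{L^{p_1}(dt\,d\mP)}\lesssim h^{1-3\delta}+h^{1-6\delta}\log N\lesssim N^{-1/2+4\delta}.
\end{equation}
Proposition \ref{pairs} also shows that $j\in L^{p_1}(dt\,d\mP)$.

We now bound $e^1$ in terms of $j$. For $\lambda$ large, denote by $\|\cdot\|_{r,\lambda}$ the $L^r(0,T)$ norm after multiplication by $e^{-\lambda t}$. The constants below do not depend on $\lambda$. The first order terms can be absorbed in these norms, because $t^{-1/2}e^{-\lambda t}$ has integral $O(\lambda^{-1/2})$.

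The heat semigroup maps $H^{-2-\delta}$ to $H^{-1+2\delta}$ with norm $O(t^{-(1+3\delta)/2})$. This kernel lies in $L^r(0,T)$ for $1/r=1/2+2\delta$. By Young's inequality,
\begin{equation}\label{eta1}
\big\|\,\|\eta^1\|_{-1+2\delta}\big\|_{2,\lambda}\lesssim\|j\|_{p_1,\lambda}.
\end{equation}
Next apply \eqref{sc2} with $b=1-\delta$, then H\"older's inequality in $t$, and then \eqref{eta1}:
\begin{align*}
\E\big\|\,\|e^1\|_\delta\big\|_{p_1,\lambda}^{p_1}&\lesssim\E\Big(\int_0^T\!\!\int_0^te^{-2\lambda t}(t-s)^{-1+\delta}\|\eta^1_s\|_{-1+2\delta}^2\,ds\,dt\Big)^{p_1/2}\\
&\lesssim\lambda^{-\delta p_1/2}\,\E\|j\|_{p_1,\lambda}^{p_1}.
\end{align*}
Fix $\lambda$ so large that this term can be absorbed in $j\lesssim\|e^1\|_\delta+y$. Then \eqref{y} gives $\|j\|_{L^{p_1}(dt\,d\mP)}\lesssim N^{-1/2+4\delta}$.

Finally, Duhamel's formula gives $\sup_t\|\eta^1_t\|_{-2-\delta}\lesssim\int_0^Tj\,dt$, and the bound on $e^1$ follows from \eqref{sc1} and \eqref{eta1}.
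\end{proof}

\section{The limit $N\to\infty$, uniformly in the viscosity}\label{sec:T2}
In this section we prove Proposition \ref{approx} and Theorem \ref{T2}. We have $\Theta=n=\sqrt N$, and we write $\Pi=\Pi_R$. For any configuration define the residual $\mathsf r$ by
\[
\langle\mathsf r,\varphi\rangle=\cN(\om^N,\Pi\varphi)-\cN(\Pi\om^N,\varphi).
\]
The next lemma concerns independent vortices only. Its proof is given at the end of the section.

\begin{lemma}\label{static}
Let $N$ be large and $\log N\le\Lambda\le\sqrt N$. Outside a set of $m$-measure at most $e^{-\Lambda n}$,
\[
|\Pi\om^N|_0\lesssim\Lambda,\qquad|\mathsf r|_{-2}\lesssim\frac{\Lambda^3}R,\qquad\sum_l\big|\Pi\big(\sigma_l(\zeta^N-1)\big)\big|_{-1}^2\lesssim\frac{\Lambda^2}{R^2}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{approx}]
By Proposition \ref{comp} and the choice of $\Lambda$, the configuration $Z_t$ lies in the exceptional set with probability $O(e^{-c\log^2N})$. The three quantities in Lemma \ref{static} are always $O(N^C(1+\sum_ia_i^2))$. By \eqref{weights} and the Cauchy--Schwarz inequality, the three bounds therefore hold for $Z_t$ in every $L^p(\mP)$.

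Let $\xi$ solve $d\xi=(\nu\Delta-\alpha)\xi\,dt+\Pi\,dM$ with $\xi_0=0$, and put $\theta=\Pi\om^N-\xi$. By \eqref{ito}, equation \eqref{theta} holds with
\[
\rho=\mathsf r+\cN(\Pi\om^N,\cdot)-\cN(\theta,\cdot),\qquad\tilde\sigma_l=\Pi\big(\sigma_l(\zeta^N-1)\big)-(1-\Pi)\sigma_l .
\]
All the estimates that follow are in $L^p(\mP)$. The $k$-th mode of $M$ has quadratic variation of rate $O((\nu|k|^2+\alpha)\Theta/N)$. The BDG inequality thus gives $|\hat\xi_t(k)|\lesssim(\Theta/N)^{1/2}\lesssim1/R$. Consequently
\[
|\xi_t|_0\lesssim1,\qquad|\xi_t|_{-1}\lesssim R^{-1}\sqrt{\log N},\qquad|\xi_t|_{-3}\lesssim R^{-1}.
\]
The bounds on $\theta$ and $\varsigma$ follow.

By Cauchy--Schwarz in Fourier variables,
\begin{equation}\label{log}
\|K*\Pi f\|_{L^\infty}\lesssim\sqrt{\log N}\,|\Pi f|_0 .
\end{equation}
Together with \eqref{stress} this gives
\[
|\rho-\mathsf r|_{-2}\lesssim\sqrt{\log N}\,\big(|\Pi\om^N|_0+|\xi|_0\big)|\xi|_{-1}\lesssim\Lambda^2/R .
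\]

Each Fourier coefficient of $\om^N_0-\om_0$ is an average of $N$ independent centred variables of size $\sqrt\Theta$. So $|\theta_0-\om_0|_{-1}\lesssim R^{-1}\sqrt{\log N}$. Lastly,
\[
|(1-\Pi)\om^N|_{-3}\lesssim R^{-2}\frac1N\sum_i|A^i|\lesssim\frac1R .
\]
When $\alpha=0$, this bound and the one on $|\xi|_{-3}$ also hold for the supremum over $[0,T]$, by \eqref{weights} and \eqref{sc1}.
\end{proof}

We will compare $\theta$ with solutions of \eqref{SNS} in the energy norm. Let $\tilde\om$ be such a solution, with velocity $\tilde u$, and put $v=\theta-\tilde\om$ and $\mathsf v=K*v$. Writing $(\cdot,\cdot)_{-1}$ for the scalar product of $|\cdot|_{-1}$, It\^o's formula gives
\begin{equation}\label{energy}
\begin{split}
d|v|_{-1}^2={}&\Big[-2\nu|v|_0^2-2\int(\mathsf v\cdot\nabla\tilde u)\cdot\mathsf v+2(\rho-\alpha\theta,v)_{-1}+\varsigma^2\Big]dt\\
&+2\sum_l(\tilde\sigma_l,v)_{-1}\,dw^l .
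\end{split}
\end{equation}
Note that $|(\rho,v)_{-1}|\le|\rho|_{-2}|v|_0$.

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\tilde\om=\om$. Before $\tau_L$ the drift in \eqref{energy} is at most
\[
C_L|v|_{-1}^2+2|\rho|_{-2}(|\theta|_0+L)+\varsigma^2 .
\]
Multiply by $e^{-C_Lt}$ and use \eqref{bounds}. For every stopping time $\tau\le T\wedge\tau_L$ we get $\E|v_\tau|_{-1}^2\lesssim\Lambda^4/R$, uniformly in $\nu$. Stopping when $|v|_{-1}$ reaches a level $\lambda$ gives
\[
\mP\Big(\sup_{t\le T\wedge\tau_L}|v_t|_{-1}\ge\lambda\Big)\lesssim\lambda^{-2}N^{-1/4}(\log N)^8 .
\]
Take $\lambda=\frac12N^{-1/8}(\log N)^5$. The theorem follows from the last bound in \eqref{bounds} and from \eqref{reg}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{static}]
Put $\ell=\Lambda n\le N$. We will discard $O(N^8)$ events, each of measure $O(e^{-2\ell})$. Their union has measure at most $e^{-\ell}$ for large $N$. We use Gaussian concentration in the following form. If $\mathcal G$ is a centred Gaussian vector in a Hilbert space, whose covariance has operator norm $s^2$, then $\|\mathcal G\|^2\lesssim\E\|\mathcal G\|^2+s^2\ell$ outside probability $e^{-2\ell}$.

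\emph{Step 1: enstrophy at all scales.} Let $J$ be a power of $2$ with $R\le J<2N^4$. Divide $\T$ into $J^2$ equal squares. By Chernoff's bound we may assume that each square contains at most $2NJ^{-2}+2\ell$ points. Let $f$ be in the range of $\Pi_J$. The rescaled Sobolev inequality on each square, followed by Bernstein's inequality, gives $\sum_{\square}\sup_{\square}|f|^2\lesssim J^2|f|_0^2$. Hence
\[
\sum_i|f(x_i)|^2\lesssim(N+\ell J^2)|f|_0^2 .
\]
Given the positions, $\Pi_J\om^N$ is therefore a Gaussian vector in $L^2$ with $s^2\lesssim\Theta N^{-2}(N+\ell J^2)$, and with mean square norm $O(\Theta J^2/N)$. So we may assume that, for all these $J$,
\begin{equation}\label{scales}
|\Pi_J\om^N|_0^2\lesssim\frac{\Theta J^2}N+\frac{\Theta\ell}N+\frac{\Theta\ell^2J^2}{N^2}\lesssim\frac{\Lambda^2J^2}{R^2}.
\end{equation}
The case $J=R$ is the first claim.

\emph{Step 2: close pairs.} Let $\mathcal I$ be the set of $i$ such that some other point lies within distance $1/N$ of $x_i$. Reveal the points in order. Each one has conditional probability $O(1/N)$ of falling that close to an earlier one. The exponential of the number of such points thus has bounded mean, and we may assume that this number is at most $2\ell$. The same holds in the reverse order, so $\#\mathcal I\le4\ell$.

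As $\mathcal I$ depends only on the positions, we may also assume that $\sum_{i\in\mathcal I}a_i^2\lesssim\Theta\ell$ and $\sum_ia_i^2\lesssim\Theta N$. With $\ep=N^{-2}$ we obtain
\begin{equation}\label{close}
\cC_\ep(\om^N)\le\frac1{N^2}\sum_ia_i^2+\Big(\frac1N\sum_{i\in\mathcal I}|a_i|\Big)^2+\frac1N\Big(\frac1N\sum_i|a_i|\Big)^2\lesssim\frac{\Lambda^2}{R^2}.
\end{equation}

\emph{Step 3: the residual.} Let $U=K*\Pi\om^N$ and $U'=K*\Phi_\ep*\om^N-U$. We estimate $U'$ in three ranges of frequencies. For $|k|\le R$ we use $|1-\hat\Phi_\ep(k)|\lesssim\ep|k|$. For $R<|k|\le N^4$ we use \eqref{scales} on dyadic shells. For $|k|>N^4$ we use $|\hat\om^N(k)|^2\lesssim\Theta$ and $|\hat\Phi_\ep(k)|\lesssim(\ep|k|)^{-1}$. This gives
\[
\|U'\|_0^2\lesssim\ep^2\Lambda^2+\frac{\Lambda^2\log N}{R^2}+\frac{\Theta}{N^4}\lesssim\frac{\Lambda^3}{R^2}.
\]
Moreover $\|\nabla U\|_0\lesssim\Lambda$, and $\|U\|_{L^\infty}\lesssim\Lambda^{3/2}$ by \eqref{log}. By \eqref{stress},
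\[
\cN(\Phi_\ep*\om^N,\Pi\varphi)-\cN(\Pi\om^N,\varphi)=\int\Big[\Pi\big((U+U')\otimes(U+U')\big)-U\otimes U\Big]:\nabla\nabla^\perp\varphi .
\]
The mean of the bracket plays no role. As $\Pi$ has norm $O(R)$ from $L^1$ to $L^2$, the $|\cdot|_0$ norm of the bracket is at most a constant times
\[
R^{-1}\|\nabla(U\otimes U)\|_0+\|U\|_{L^\infty}\|U'\|_0+R\|U'\|_0^2\lesssim\Lambda^3/R .
\]
We also have $\|\nabla^2\Pi\varphi\|_{L^\infty}\lesssim R|\varphi|_2$. By \eqref{moll} and \eqref{close}, replacing $\Phi_\ep*\om^N$ with $\om^N$ therefore costs $O(\Lambda^2|\varphi|_2/R)$. This proves the second claim.

\emph{Step 4: the density.} The sequence $(\Pi(\sigma_l(\zeta^N-1)))_l$ is an average of $N$ independent centred vectors, in the Hilbert space with squared norm $\sum_l|\cdot|_{-1}^2$. Each has norm $O(\sqrt{\log N})$. By the bounded differences inequality, the squared norm of the average is $O(\ell N^{-1}\log N)=O(\Lambda^2/R^2)$ outside probability $e^{-2\ell}$.
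\end{proof}

\section{The limit $t\to\infty$}\label{sec:T3}
In this section we prove Theorem \ref{T3}. Constants may depend on $\nu$. Since $\mathsf d\le2$, we may assume that $N$ is large. Set $\epsilon_N=\Lambda^3/R$ and $c=\nu/(4B)$, so that
\[
\alpha\le\epsilon_N\le N^{-1/16}(\log N)^6\le1 .
\]
We need exponential tails for the energy of $\theta$; the proof is again postponed.

\begin{lemma}\label{tail}
There is $C_1$ such that $\mP(|\theta_s|_{-1}^2>C_1+\lambda)\le e^{-c\lambda}+C_1\epsilon_N$ for all $s,\lambda\ge0$.
\end{lemma}

We will use twice that a continuous local martingale $\mathcal M$ starting from $0$ satisfies
\begin{equation}\label{expm}
\mP\Big(\sup_t\big(\mathcal M_t-\tfrac c2\langle\mathcal M\rangle_t\big)>\lambda\Big)\le e^{-c\lambda}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $0<b\le a$ be small constants, chosen below. Put $T_N=1+a\log N$ and $\lambda=b\log N$, and fix $t\ge0$. If $t\le T_N$, let $s=0$ and $\tilde\om=\om$. If $t>T_N$, let $s=t-T_N$, and let $\tilde\om$ solve \eqref{SNS} on $[s,\infty)$ with $\tilde\om_s=\theta_s$.

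\emph{Step 1: dissipation of $\tilde\om$.} The energy balance reads
\[
|\tilde\om_{t'}|_{-1}^2+2\nu\int_s^{t'}|\tilde\om|_0^2\le|\tilde\om_s|_{-1}^2+B(t'-s)+\mathcal M_{t'},\qquad\langle\mathcal M\rangle_{t'}\le4B\int_s^{t'}|\tilde\om|_0^2 .
\]
By \eqref{expm} and Lemma \ref{tail}, there is an event $\Omega_N$ with $\mP(\Omega_N^c)\lesssim N^{-cb}+\epsilon_N$ on which
\begin{equation}\label{diss}
\int_s^{s+1}|\tilde\om|_0^2\le C_2(1+b\log N),\qquad\int_s^t|\tilde\om|_0^2\le C_2(1+a\log N).
\end{equation}
Here $C_2$ does not depend on $a$ or $b$.

\emph{Step 2: stability.} We estimate the terms of \eqref{energy}, the first by Ladyzhenskaya's inequality:
\begin{align*}
2\Big|\int(\mathsf v\cdot\nabla\tilde u)\cdot\mathsf v\Big|&\le\nu|v|_0^2+C|\tilde\om|_0^2|v|_{-1}^2,\\
2(\rho,v)_{-1}&\le\nu|v|_0^2+\nu^{-1}|\rho|_{-2}^2,\\
-2\alpha(\theta,v)_{-1}&\le-2\alpha(\tilde\om,v)_{-1}\le\alpha^2+|\tilde\om|_0^2|v|_{-1}^2 .
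\end{align*}
With \eqref{bounds} this gives, for some $C_3$,
\[
\E\Big[\exp\Big(-C_3\int_s^t|\tilde\om|_0^2\Big)|v_t|_{-1}^2\Big]\lesssim T_N\,\epsilon_N^2 .
\]
Choose $a$ so that $C_2C_3a\le1/16$. By \eqref{diss}, $\E[|v_t|_{-1}^21_{\Omega_N}]\lesssim N^{-1/16}(\log N)^{13}$. Using the last bound in \eqref{bounds}, we obtain
\begin{equation}\label{shadow}
\mathsf d\big(\cL(\om^N_t),\cL(\tilde\om_t)\big)\lesssim N^{-cb}+N^{-1/40}.
\end{equation}
This proves \eqref{unif} for $t\le T_N$.

\emph{Step 3: mixing.} Let $t>T_N$. Let $s'$ be the first time from $s$ on at which $|\tilde\om|_0^2\le C_2(1+b\log N)$. By \eqref{diss}, $s'\le s+1$ on $\Omega_N$. The strong Markov property at $s'$ and Assumption \ref{mix} give
\[
\mathsf d\big(\cL(\tilde\om_t),\mu_*\big)\lesssim\mP(s'>s+1)+N^{c_0C_2b-\gamma_0a}.
\]
Choose $b\le a$ with $c_0C_2b\le\gamma_0a/2$. Together with \eqref{shadow} this yields $\mathsf d(\cL(\om^N_t),\mu_*)\lesssim N^{-\gamma}$ for some $\gamma\in(0,\gamma_0a]$. Assumption \ref{mix} also gives $\mathsf d(\cL(\om_t),\mu_*)\lesssim N^{-\gamma_0a}$, and \eqref{unif} follows.

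\emph{Step 4: other initial laws.} The evolution contracts the total variation distance. So for \eqref{stat} we may assume that the density $f_0$ of $Z_0$ with respect to $m$ is bounded and compactly supported. In \eqref{hyper} we then have $[f_0]_{q(t)'}\le(\sup f_0)^{1/q(t)}\to1$ as $t\to\infty$, and the initial weights are forgotten at rate $\alpha$.

Hence Proposition \ref{comp}(ii) and \eqref{weights} hold after some time $t_0$, with constants independent of $f_0$ and $N$. Take $t_0$ as the origin of time. All the bounds in \eqref{bounds} remain valid, except the one on $\theta_0-\om_0$. For $t>T_N$ that bound is used only through Lemma \ref{tail}, and the proof below does not need it when $s$ is large. Steps 1--3 thus give \eqref{stat}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tail}]
Let $Y=|\theta|_{-1}^2$. The nonlinearity in \eqref{theta} conserves $Y$, and $|\theta|_0^2\ge Y$. Therefore
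\[
dY\le\big(-\nu Y+2B+\nu^{-1}|\rho|_{-2}^2+2\varsigma^2\big)dt+d\mathcal M^1+d\mathcal M^2,
\]
where $d\langle\mathcal M^1\rangle\le4BY\,dt$ and $d\langle\mathcal M^2\rangle\le4\varsigma^2Y\,dt$. Multiply by $\phi_r=e^{-\nu(s-r)/2}$ and integrate over $r\in[0,s]$:
\begin{align*}
Y_s\le{}&\phi_0Y_0+\frac{4B}\nu+\Big[\int_0^s\phi\,d\mathcal M^1-\frac\nu2\int_0^s\phi Y\,dr\Big]\\
&+\int_0^s\phi\,\big(\nu^{-1}|\rho|_{-2}^2+2\varsigma^2\big)dr+\int_0^s\phi\,d\mathcal M^2 .
\end{align*}
By \eqref{expm}, the bracket exceeds $\lambda$ with probability at most $e^{-c\lambda}$. By \eqref{bounds}, the last two terms are $O(\epsilon_N)$ in $L^1(\mP)$, uniformly in $s$. Finally $Y_0\le2|\om_0|_{-1}^2+2|\theta_0-\om_0|_{-1}^2$, and the second summand has mean $O(\epsilon_N)$. For large $s$ one can use instead that $\E\phi_0Y_0\lesssim e^{-\nu s/2}\Lambda^2\le\epsilon_N$. Markov's inequality concludes the proof.
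\end{proof}

\appendix
\section{Well-posedness of the particle system}
Let $\chi_L\in C_b^\infty(\R)$ be the identity on $[-L,L]$. The \emph{regularised system} is \eqref{PV} with $A^jK$ replaced by $\chi_L(A^j)\,\Phi_\ep*K$. The following argument adapts that of D\"urr and Pulvirenti \cite{DP} to the space of positions and weights.

\begin{lemma}\label{wp}
System \eqref{PV} has a unique global strong solution, without collisions. On $[0,T]$ it coincides with the regularised system with a probability that tends to $1$ as $\ep\to0$ and then $L\to\infty$. The same holds for every absolutely continuous initial law.
\end{lemma}

\begin{proof}
Consider the regularised system. Let $\tau$ be the first time when two vortices are within distance $\ep$, or some $|A^i|\geq L$. Up to $\tau$ it solves \eqref{PV}, whose coefficients are locally Lipschitz away from collisions. The probability that some $|A^i|$ reaches $L$ before $T$ tends to $0$ as $L\to\infty$, uniformly in $\ep$. It remains to treat close approaches, with $N$, $L$ and $T$ fixed.

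The It\^o and Stratonovich forms of the system agree. Its diffusion vector fields are divergence free, and its drift has divergence $-\alpha N$. Its stochastic flow therefore has Jacobian $e^{-\alpha Nt}$, see \cite{Kun}. So the Lebesgue density of $Z_t$ is bounded on $[0,T]$, uniformly in $\ep$.

Let $G_\ep=\Phi_\ep*G$ and $\Psi=\sum_{i\ne j}(G_\ep(x_i-x_j)-\inf G)\ge0$. We have $\Delta G_\ep\le1$, and the mutual velocity of two vortices is orthogonal to $\nabla G_\ep$. Hence
\[
\mathsf L\Psi\le C_{N,L}\Big(1+\sum_{i,j,j'\text{ distinct}}|x_i-x_j|^{-1}|x_i-x_{j'}|^{-1}\Big).
\]
The right hand side is integrable on $(\T\times[-L,L])^N$. It follows that $\E\Psi(Z_{T\wedge\tau})\le C_{N,L,T}$. If two vortices are within distance $\ep$ at time $\tau\le T$, then $\Psi(Z_\tau)\gtrsim\log(1/\ep)$. This event thus has probability $O(1/\log(1/\ep))$, which proves the first two claims.

The initial law of Assumption \ref{standing} is equivalent to Lebesgue measure, and the last claim follows.
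\end{proof}

\end{document}
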